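# Clustering of floaters by waves coupled to currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the clustering rate of floaters (minus the sum of the Lyapunov exponents) when waves and currents obey the fluid equations jointly. For an ideal fluid with normal vorticity at the surface, we prove that the rate is zero at any wave amplitude unless the surface enstrophy grows exponentially. For weak deep-water waves on a large-scale current with linear friction, we show that the second-order Cherenkov rate predicted for independent waves and currents cancels. We derive the leading rate, which is of fourth order in the wave amplitude and is due to the vortex force. For isotropic waves on a rotating fluid without strain, the dimension of the clusters does not depend on the wave amplitude. It drops to zero when the Coriolis parameter exceeds about 2.3 times the friction rate.

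---

Particles floating on a liquid move in a two-dimensional velocity field that is generally compressible, and they gather into patches; see [1,2] for the theory and [3–5] for experiments. At small scales the process is measured by the clustering rate $\lambda=-(\lambda_1+\lambda_2)$, where $\lambda_1\ge\lambda_2$ are the Lyapunov exponents of the surface flow. When $\lambda>0$, the density grows exponentially along typical trajectories and tends to a singular measure. We ask how large $\lambda$ is for waves that travel on a current, and what dimension the resulting clusters have.

Waves alone are inefficient. For Gaussian potential waves of steepness $\epsilon$, the rate vanishes through order $\epsilon^4$ [6]. Vucelja, Falkovich and Fouxon [7] showed that wave interactions do not change this, and Vucelja and Fouxon [8] included the nonlinearity of the free surface. Reference [7] also obtained a rate of order $\epsilon^2$ by adding an independent solenoidal current to the waves. That rate reaches $\epsilon^2\Omega$, where $\Omega$ is the wave frequency, when the current carries floaters at the phase speed (a Cherenkov resonance). Prescribed mixtures of solenoidal and potential fields have been studied further in [9]. A current, however, carries the waves as well as the floaters, and the waves displace its vorticity.

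Here we remove the assumption of independence. We first obtain an exact formula for $\lambda$ and an exact bound on clustering in an ideal fluid. We then calculate the rate for coupled waves and currents with friction, Eq. (17), by perturbation theory with the orders of the errors stated. The calculation uses known physical effects: the vortex force and the cells that it drives under crossing waves [10], the anti-Stokes flow of a rotating fluid [11], and the fluctuations of the Stokes drift [12]. The influence of rotation and damping on wave-induced one-particle diffusion was found in [13,14], and coupled wave–current models were recently developed in [15,16]. To our knowledge, the clustering rate of the coupled problem has not been obtained before.

Let $\mathbf X(t,\mathbf x)$ be the trajectory starting at $\mathbf x$ in a smooth velocity field $\mathbf v$. Put $w=\nabla\cdot\mathbf v$ and $J=\det(\partial\mathbf X/\partial\mathbf x)$, so that $\dot J=wJ$. The flow is periodic or statistically homogeneous, and brackets denote the average over $\mathbf x$ and over realizations. A change of variables gives $\langle J\,h(t,\mathbf X)\rangle=\langle h(t,\mathbf x)\rangle$ for any field $h$. An initially uniform density becomes $n(t,\mathbf X)=1/J$, and

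$$
H(t)\equiv\langle n\ln n\rangle=-\langle\ln J\rangle,\qquad \lambda=\lim_{t\to\infty}H(t)/t. \tag{1}
$$

Since $\langle J\rangle=1$, Jensen's inequality gives $H\ge0$. Our method is to compare $n$ with another density $q$. Define its source $Q$ by

$$
Q=\partial_tq+\nabla\cdot(q\mathbf v),\qquad\text{so that}\qquad \frac{d}{dt}(qJ)=QJ \tag{2}
$$

along trajectories.

Suppose that $q>0$, $\langle q\rangle=1$, and that $q$ and $\mathbf v$ have jointly steady statistics. We make the usual assumptions that correlations are integrable in time and that the growth rate is the same on almost all trajectories. We also require $\ln q=o(t)$ along them. By (2), $d\ln(qJ)/dt=Q/q$, so $-\lambda$ is the long-time limit of $M(t)=\langle q(0,\mathbf x)\,(Q/q)(t,\mathbf X)\rangle$.

Let $G(s,\mathbf x)$ be the value of $Q/q$ at time zero on the trajectory that passes through $\mathbf x$ at time $s$. By stationarity, $M(t)$ equals $\langle qG\rangle$ at $s=-t$. Since $\partial_sG+\mathbf v\cdot\nabla G=0$, integration by parts gives $\partial_s\langle qG\rangle=\langle QG\rangle$. Also $M(0)=\langle Q\rangle=0$. Therefore

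$$
\lambda=\int_0^\infty dt\,\Big\langle Q(0,\mathbf x)\,\frac{Q(t,\mathbf X)}{q(t,\mathbf X)}\Big\rangle . \tag{3}
$$

For $q=1$ this is the formula of Falkovich and Fouxon [17] used in [7,8]. A similar freedom of reference density appears in the dissipation theorem of statistical mechanics [18]. We shall choose $q$ to make $Q$ small.

Consider first a conserved density, $Q=0$. Here we need neither steady statistics nor a definite sign of $q$. Equation (2) gives $q(t,\mathbf X)=q_0(\mathbf x)/J$. Hence $\langle q^2(t)\rangle=\langle q_0^2/J\rangle\ge\exp[\langle\ln q_0^2\rangle+H]$, that is,

$$
0\le H(t)\le\ln\langle q^2(t)\rangle-\langle\ln q_0^2\rangle . \tag{4}
$$

For sound, $q$ is the density of the medium, and for shallow water it is the depth. In these elementary cases, steady statistics give $\lambda=0$ at any amplitude, with or without currents.

A free surface $z=\eta(t,\mathbf x)$ over any depth also carries such a density. Let $\boldsymbol\omega_a$ be the absolute vorticity at the surface, including the planetary part $f\mathbf e_z$. By Kelvin's theorem [19], its flux through a material patch changes at the rate $\oint(\mathbf F-\nabla p/\rho)\cdot d\mathbf r$, where $\mathbf F$ is the non-conservative force per unit mass. On the free surface the pressure term vanishes in two cases. One is uniform $\rho$, with any air pressure and surface tension. The other is uniform $p$, with any stratification. Projecting the patch onto the horizontal plane, we obtain (2) with

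$$
q=\boldsymbol\omega_a\cdot(\mathbf e_z-\nabla\eta),\qquad Q=(\nabla\times\mathbf F)\cdot(\mathbf e_z-\nabla\eta). \tag{5}
$$

Thus (4) holds for every smooth ideal flow of either kind. *If $\langle\ln q_0^2\rangle$ is finite, then $\lambda=0$ at any wave amplitude unless the surface enstrophy $\langle q^2\rangle$ grows at least exponentially.* The condition on $q_0$ holds when it has finite variance and a bounded probability density near zero. It therefore allows currents whose vorticity changes sign, and it covers inertia-gravity and internal waves on a rotating fluid. It excludes potential waves without rotation, for which $q\equiv0$.

If the enstrophy stays bounded, as in a steady state, no singular measure forms at all. Indeed, if a fraction $P$ of the floaters occupies a fraction $A$ of the area, convexity gives $H\ge P\ln(1/A)-\ln2$. By (4), $P\to0$ as $A\to0$, uniformly in time.

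Steady clustering on a vortical current therefore needs a non-conservative force. The superposition of [7] contains one implicitly. If $q$ is transported by the current alone while floaters also move with the wave velocity $\nabla\psi$, then $Q=\nabla\cdot(q\nabla\psi)\neq0$.

We therefore turn to a forced and damped fluid. Let $\mathbf U(t,\mathbf x)$ be a horizontal, depth-independent, solenoidal current on deep water, with steady homogeneous statistics. A prescribed body force sustains it, so that it is an exact solution with a flat surface. The fluid has linear friction $\alpha$. Waves are maintained by a Gaussian air pressure $p_a$, independent of $\mathbf U$, whose correlation time is short compared with the wave period. With total velocity $\mathbf U+\mathbf u$, unit density and $D=\partial_t+\mathbf U\cdot\nabla$, the equations are

$$
\begin{aligned}
&(D+\alpha)\mathbf u+(\mathbf u\cdot\nabla)(\mathbf U+\mathbf u)+f\mathbf e_z\times\mathbf u=-\nabla p,\qquad\nabla\cdot\mathbf u=0,\\
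&D\eta+\mathbf u\cdot\nabla\eta=u_z,\qquad p=g\eta+p_a\qquad\text{at } z=\eta .
\end{aligned} \tag{6}
$$

Floaters move with $\mathbf v=\mathbf U+\mathbf u_h|_{z=\eta}$, where the subscript $h$ marks horizontal components.

The waves have rms slope $\epsilon$, wavenumbers of order $k$, intrinsic frequency $\Omega=\sqrt{gk}$ and phase speed $c=\Omega/k$. Their spectral width is of order $\Omega$. The current has scale $\ell$, absolute vorticity $Z=f+(\nabla\times\mathbf U)_z$ and strain tensor $\sigma_{ij}$, whose eigenvalues are bounded by $\sigma$.

We take $f$, $\nabla\mathbf U$ and $c/\ell$ to be at most of order $\alpha$, and the Lagrangian correlation time of the current to be of order $1/\alpha$. We let $\alpha$ exceed a few times $\sigma$, so that perturbations decay before strain changes their wavenumbers greatly. The small parameters satisfy

$$
\gamma\equiv\alpha/\Omega\ll1,\qquad \gamma^3\ll\epsilon^2\ll\gamma . \tag{7}
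$$

The last inequality makes the nonlinear frequency shifts and the shear of the Stokes drift small compared with $\alpha$. The regime includes $U\simeq c$ with $k\ell\gg1$, where the rate of [7] is largest. The curl of (6) gives, for $\boldsymbol\omega=\nabla\times\mathbf u$,

$$
(D+\alpha)\boldsymbol\omega-(\boldsymbol\omega\cdot\nabla)\mathbf U+(\mathbf u\cdot\nabla Z)\,\mathbf e_z-Z\partial_z\mathbf u=(\boldsymbol\omega\cdot\nabla)\mathbf u-(\mathbf u\cdot\nabla)\boldsymbol\omega . \tag{8}
$$

Let us show first that the Cherenkov term cancels. In (3) take $q\propto\exp(\hat k\eta)$, where $\hat k=(-\nabla_h^2)^{1/2}$. At first order, $D\eta=u_z$ and $w=-\partial_zu_z$ at $z=0$. Two integrations by parts give $\int_{-\infty}^0e^{\hat kz}\nabla^2u_z\,dz=(\partial_z-\hat k)u_z|_{z=0}$. Since $\nabla^2\mathbf u=-\nabla\times\boldsymbol\omega$, the first-order source $Q_1=D\hat k\eta+w$ is exactly

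$$
Q_1=[\mathbf U\cdot\nabla,\hat k]\,\eta+\int_{-\infty}^0e^{\hat kz}(\nabla\times\boldsymbol\omega)_z\,dz . \tag{9}
$$

A uniform current of any speed drops out of the commutator. For a varying current, the commutator acts on a wave as $-\sigma_{ij}k_ik_j/k$, with relative corrections of order $1/k\ell$. So this term is $O(\epsilon\gamma\Omega)$, whereas $w=O(\epsilon\Omega)$.

A further factor $\gamma$ comes from the wave dynamics. With $\psi$ the surface potential, (6) gives

$$
D\eta=\hat k\psi,\qquad D\psi=-g\eta-p_a, \tag{10}
$$

up to terms of relative order $\gamma$. The energy balance of the waves fixes $\int dt\,\langle p_a(0)p_a(t)\rangle\simeq g^2\langle\eta^2\rangle\gamma/\Omega$. Averaged over a time $1/\alpha$, the pressure $p_a$ is thus also smaller than $g\eta$ by a factor $\gamma$. Consequently, any expression linear in $\eta$ and $\psi$, with coefficients varying on the scales of the current, is a total derivative $D(\dots)$ plus a remainder smaller by $\gamma$. This applies to the commutator in (9).

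For the integral in (9), write $\boldsymbol\omega=Z\partial_z\boldsymbol\xi+\boldsymbol\omega'$, where $\boldsymbol\xi=\nabla(e^{\hat kz}\hat k^{-1}\eta)$ is the orbital displacement. The first part balances the leading terms of (8). It enters (9) only through $\nabla Z$, because $\boldsymbol\xi$ is irrotational, and contributes $O(\epsilon\gamma^2\Omega)$. The part $\boldsymbol\omega'$ decays at a rate of order $\alpha$ and is driven by linear wave terms of size $\epsilon\gamma^2\Omega^2$. By the preceding paragraph, these consist of the total derivative of a quantity $O(\epsilon\gamma^2\Omega)$ and a remainder $O(\epsilon\gamma^3\Omega^2)$. Both give $\boldsymbol\omega'=O(\epsilon\gamma^2\Omega)$.

A term $D\Phi$ in $Q$ is removed by the change $q\to q-\Phi$, at the cost of terms of higher order in $\epsilon$. After this change, $Q_1=O(\epsilon\gamma^2\Omega)$ with a memory time $1/\alpha$. Its contribution to (3) is $O(\epsilon^2\gamma^3\Omega)$, smaller than the Cherenkov rate by $\gamma^3$. Its cross-correlation with the third-order terms, which are $O(\epsilon^3\Omega)$, contributes $O(\epsilon^4\gamma\Omega)$.

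What remains of (3) is $\int_0^\infty\langle Q_2(0)Q_2(t)\rangle dt$, taken along trajectories of the current alone. Up to a total derivative in $Q_2$, the second-order source and the kinematic condition at $z=0$ are

$$
Q_2=\nabla_h\cdot\big[\mathbf u_{2h}+\eta_1\partial_z\mathbf u_{1h}+(\hat k\eta_1)\mathbf u_{1h}\big],\qquad u_{2z}=D\eta_2+\nabla_h\cdot(\eta_1\mathbf u_{1h}). \tag{11}
$$

The phase-averaged part of the second-order flow has speed $\epsilon^2c$ and scale $\ell$. It contributes only $(\epsilon^2c/\ell)^2/\alpha=O(\epsilon^4\gamma\Omega)$. The main contribution comes from the slow beats of pairs of waves with $|\Omega_1-\Omega_2|\lesssim\alpha$. For such pairs $k_1=k_2=k$ to relative accuracy $\gamma$. Near the floater,

$$
\boldsymbol\xi={\rm Re}\sum_ja_j\,(i\mathbf k_j/k+\mathbf e_z)\,e^{kz+i\phi_j},\qquad\nabla\phi_j=\mathbf k_j,\quad D\phi_j=-\Omega_j, \tag{12}
$$

and $\mathbf u_1=D\boldsymbol\xi$. Let $\theta$ be the angle from $\mathbf k_1$ to $\mathbf k_2$, and put $\mathbf K=\mathbf k_1-\mathbf k_2$ and $b=K/2k=|\sin(\theta/2)|$.

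The beat in $\eta_1\mathbf u_{1h}$ is directed along $\mathbf k_1+\mathbf k_2$, which is perpendicular to $\mathbf K$. Its divergence is therefore zero. Each quadratic term in $Q_2$ equals $k\eta_1\mathbf u_{1h}$, so these drop out as well. The slow part of $D\eta_2$ is $O(\gamma\epsilon^2c)$, since $\eta_2=O(\epsilon^2/k)$. Hence (11) reduces to $Q_2=\nabla_h\cdot\mathbf u_{2h}$ and $u_{2z}=0$. If $Z=0$, the slow flow $\mathbf u_2$ is potential and must vanish, which recovers the result of [8].

For $Z\ne0$, substitute $\boldsymbol\omega_1=Z\partial_z\boldsymbol\xi$ into the right side of (8). Define the Stokes drift $\mathbf u_s=\frac12[(\boldsymbol\xi\cdot\nabla)\mathbf u_1-(\mathbf u_1\cdot\nabla)\boldsymbol\xi]$. To leading order in $\gamma$,

$$
(\partial_z\boldsymbol\xi\cdot\nabla)\mathbf u_1-(\mathbf u_1\cdot\nabla)\partial_z\boldsymbol\xi=\partial_z\mathbf u_s+\tfrac12D\big[(\partial_z\boldsymbol\xi\cdot\nabla)\boldsymbol\xi-(\boldsymbol\xi\cdot\nabla)\partial_z\boldsymbol\xi\big].
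$$

The slow forcing in (8) is thus $Z\partial_z\mathbf u_s$. From (12), the beat in $\mathbf u_s$ and its vertical vorticity at the surface are

$$
\begin{aligned}
\mathbf u_s&=\tfrac12\Omega(1+\cos\theta)(\mathbf k_1+\mathbf k_2)\,e^{2kz}\,{\rm Re}\big[a_1a_2^*e^{i(\phi_1-\phi_2)}\big],\\
\zeta_s&=\Omega k^2\sin\theta\,(1+\cos\theta)\,{\rm Re}\big[ia_1a_2^*e^{i(\phi_1-\phi_2)}\big].
\end{aligned} \tag{13}
$$

This drift is horizontal and solenoidal, so the forcing is the curl of the vortex force $Z\mathbf u_s\times\mathbf e_z$ [10]. The slow flow obeys

$$
(D+\alpha)\mathbf u_2+(\mathbf u_2\cdot\nabla)\mathbf U+f\mathbf e_z\times\mathbf u_2=-\nabla\Pi+Z\mathbf u_s\times\mathbf e_z, \tag{14}
$$

with $\nabla\cdot\mathbf u_2=0$ and $u_{2z}|_{z=0}=0$. The vortex force has divergence $Z\zeta_se^{2kz}$, and this makes the slow surface flow compressible.

On the scale $1/K$ the gradient of the current is uniform. Each beat therefore drives a harmonic whose wavevector obeys $\dot K_i=-K_j\partial_iU_j$ and whose phase is constant at the floater. We expand the depth dependence as

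$$
e^{2kz}=\int_0^\infty\frac{4k\cos mz}{\pi(4k^2+m^2)}\,dm .
$$

Let $w_m\cos mz$ and $\zeta_m\cos mz$ be the horizontal divergence and the vertical vorticity of one component. Its vertical velocity, $-(w_m/m)\sin mz$, satisfies the boundary condition. The vertical part of (14) gives $\Pi_m=-(\dot w_m+\alpha w_m)/m^2$. The horizontal divergence and curl of (14) then give

$$
\begin{aligned}
(1+K^2/m^2)(\dot w_m+\alpha w_m)&=-2\sigma_\parallel w_m+(Z-2\sigma_\perp)\zeta_m+Z\zeta_s,\\
\dot\zeta_m+\alpha\zeta_m&=-Zw_m .
\end{aligned} \tag{15}
$$

Here $\sigma_\parallel=\sigma_{ij}K_iK_j/K^2$ and $\sigma_\perp=\sigma_{ij}K_i(\mathbf e_z\times\mathbf K)_j/K^2$. All coefficients are taken along the trajectory.

Solve (15) for a unit impulse, $\zeta_s=\delta(t)$. The total change of $\ln J$ that it causes is

$$
R=\int_0^\infty\frac{4k\,dm}{\pi(4k^2+m^2)}\int_0^\infty w_m(t)\,dt . \tag{16}
$$

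These integrals converge for $\alpha>2\sigma$. Indeed, by (15) the energy $\mathcal E=(w_m^2+\zeta_m^2)/K^2+w_m^2/m^2$ obeys $\dot{\mathcal E}\le-2(\alpha-\sigma)\mathcal E$, while $\dot K\le\sigma K$. Hence $|w_m|\le|Z(0)|e^{-(\alpha-2\sigma)t}$.

The sum of the beats has correlation time $1/\Omega$, so it acts in (15) as a white noise. The integral $\int_0^\infty\langle Q_2(0)Q_2(t)\rangle dt$ is half the growth rate of the variance of $\int Q_2\,dt$. It therefore equals the corresponding integral for $\zeta_s$, with every beat weighted by $R^2$.

Let $E(\Omega,\varphi)$ be the local wave spectrum over intrinsic frequency and direction, normalized by $\langle\eta^2\rangle=\int E\,d\Omega\,d\varphi$. In (13) we replace $|a_j|^2/2$ by $E\,d\Omega\,d\varphi$, count each pair once, and use $\int_0^\infty\cos[(\Omega_1-\Omega_2)t]\,dt=\pi\delta(\Omega_1-\Omega_2)$. This gives our main result:

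$$
\boxed{\;\lambda=\pi\int d\Omega\,\Omega^2k^4\iint d\varphi_1\,d\varphi_2\;W(\theta)\,\big\langle E(\Omega,\varphi_1)\,E(\Omega,\varphi_2)\,R^2\big\rangle\;} \tag{17}
$$

where $W=\sin^2\theta\,(1+\cos\theta)^2=16b^2(1-b^2)^3$. The remaining average is over the current, which enters $R$ and also refracts the spectrum. The rate (17) is non-negative and of order $\epsilon^4\Omega$. The neglected terms are $\epsilon^4\Omega\,O(\gamma+\epsilon^2/\gamma+\gamma^3/\epsilon^2)$, which is small by (7).

The weight $R$ is explicit in two cases. We evaluate the rate for an isotropic spectrum $E(\Omega)/2\pi$, write $\Lambda=\int\Omega^2k^4E^2(\Omega)\,d\Omega\simeq\epsilon^4\Omega$, and denote the average over $\theta$ by a bar.

Consider first strong friction, $\alpha\gg|Z|,\sigma$, with any statistics of the current. Then $w_m=Z(0)\,m^2e^{-\alpha t}/(m^2+K^2)$, and (16) gives $R=Z/[\alpha(1+b)]$. Refraction is negligible in this limit. The angular average is

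$$
\overline{W/(1+b)^2}=\frac{32}{\pi}\int_0^{\pi/2}(b^2-2b^3+2b^5-b^6)\,d(\theta/2)=3-\frac{128}{15\pi},
$$

so that

$$
\lambda=\Big(3\pi-\frac{128}{15}\Big)\frac{\langle Z^2\rangle}{\alpha^2}\,\Lambda\approx0.89\,\frac{\langle Z^2\rangle}{\alpha^2}\,\Lambda . \tag{18}
$$

The current enters only through its enstrophy.

The second case has constant $Z$ and no strain, with any ratio $Z/\alpha$. It describes the core of a large vortex, or a uniform current on a rotating fluid. Integrating (15) over time gives

$$
\alpha\!\int\!\zeta_m\,dt=-Z\!\int\! w_m\,dt,\qquad \alpha\Big(1+\frac{K^2}{m^2}\Big)\!\int\! w_m\,dt=Z+Z\!\int\!\zeta_m\,dt .
$$

Solving these and substituting into (16), we find

$$
R=\frac{\alpha Z}{(\alpha^2+Z^2)(1+\beta b)},\qquad\beta=\frac{\alpha}{\sqrt{\alpha^2+Z^2}},\qquad\lambda=\pi\Lambda\,\overline{WR^2}. \tag{19}
$$

This reduces to (18) for $|Z|\ll\alpha$ and is largest at $|Z|\simeq\alpha$. For $|Z|\gg\alpha$ it gives $\lambda=(5\pi/8)\Lambda\alpha^2/Z^2$. The rate thus decreases as friction weakens, as the ideal-fluid bound (4) suggests.

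As an estimate, take waves one meter long, so $\Omega\approx8\ {\rm s}^{-1}$, with $\epsilon=0.01$. Let $U\simeq1$ m/s, let $\ell$ be a few hundred meters, and take $\alpha\simeq10^{-2}\ {\rm s}^{-1}$. These values satisfy (7). The Cherenkov rate $\epsilon^2\Omega$ would give clustering in twenty minutes, whereas (17) requires several months or longer. If the current is chaotic with Lyapunov exponent $\lambda_1$, the Kaplan–Yorke dimension is $2-\lambda/\lambda_1$ to leading order. Its deviation from two is smaller than the Cherenkov estimate of [7] by a factor of order $\epsilon^2$.

The clusters are much sharper when the current does not stir them. Take a uniform current, so that $Z=f$, and isotropic waves. Apart from its bounded orbital motion, a floater then moves relative to the current with $\mathbf V=\mathbf u_2+\mathbf u_s$ at $z=0$. The deformation during one correlation time is small, since $\epsilon^4\Omega/\alpha\ll1$. The exponents therefore follow from second-order perturbation theory in $\mathbf V$, as in short-correlated flows [1,20]. We give the argument because rotation breaks the mirror symmetry usually assumed there.

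Let $w$, $\zeta$ and $s=\frac12(\partial_x+i\partial_y)(V_x+iV_y)$ be the divergence, vorticity and complex strain of $\mathbf V$. A line element $re^{i\vartheta}$ obeys

$$
\frac{d\ln r}{dt}=\frac w2+{\rm Re}\,(se^{-2i\vartheta}),\qquad\dot\vartheta=\frac\zeta2+{\rm Im}\,(se^{-2i\vartheta}).
$$

Rotational symmetry gives $\langle sw\rangle=\langle s\zeta\rangle=\langle ss\rangle=0$ at all time lags. The displacement of the floater changes the mean strain by $-\langle s\int w\,dt\rangle$, which is therefore zero. Homogeneity gives $4\,{\rm Re}\langle s(t)s^*(0)\rangle=\langle w(t)w(0)\rangle+\langle\zeta(t)\zeta(0)\rangle$. One iteration of the equation for $\vartheta$ then yields

$$
\lambda_1=-\frac\lambda2+{\rm Re}\int_0^\infty\langle s(t)s^*(0)\rangle\,dt=\frac{I-\lambda}{4},\qquad I=\int_0^\infty\langle\zeta(t)\zeta(0)\rangle\,dt . \tag{20}
$$

The vorticity of $\mathbf V$ is the sum of $\zeta_s$ and the response in (15). Its weight is $R_\zeta=1-fR/\alpha=\beta(\beta+b)/(1+\beta b)$, and $I=\pi\Lambda\overline{WR_\zeta^2}$. Together with (19), this gives

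$$
\lambda_1=\frac{\pi\Lambda\beta^2}{4}\;\overline{W\left[1-\frac{(1-\beta^2)(2-b^2)}{(1+\beta b)^2}\right]} . \tag{21}
$$

The square bracket increases with $\beta$, from $b^2-1$ at $\beta=0$ to $1$ at $\beta=1$. Hence $\lambda_1$ changes sign exactly once. With the weight $W$, the variable $b$ has mean $0.517$ and mean square $3/10$. Expanding the bracket to second order about this mean places the zero at $\beta\approx0.40$, that is, $|f|\approx2.3\,\alpha$.

For weaker rotation, the Kaplan–Yorke dimension is

$$
d_{KY}=1+\frac{\lambda_1}{\lambda_1+\lambda}=\frac{2\,\overline{W(R_\zeta^2+R^2)}}{\overline{W(R_\zeta^2+3R^2)}} . \tag{22}
$$

It depends on $f/\alpha$ alone, because the wave amplitude and the frequency spectrum cancel. It starts as $2-1.8(f/\alpha)^2$ and reaches one at the threshold. For stronger rotation $\lambda_1<0$, so neighboring floaters converge and the clusters are point-like. Without rotation, weak waves give $\lambda/\lambda_1=O(\epsilon^2)$ and a dimension close to two [8]. With rotation and friction, their weakness affects only the time needed to form the clusters.

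We close with the scope of these results. Equations (3)–(5) hold at any amplitude under the stated hypotheses, and (3) and (4) apply equally to flows in the phase space of a dynamical system. Equations (17)–(22) are leading terms of an asymptotic expansion, whose convergence we have not proved. They assume linear friction and a depth-independent current. Viscosity, breaking and vertical shear add forces to (14), so they require a new calculation of $R$.

**References**

[1] G. Falkovich, K. Gawędzki, and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[2] D. Ruelle, J. Stat. Phys. **85**, 1 (1996).

[3] J. C. Sommerer and E. Ott, Science **259**, 335 (1993).

[4] J. R. Cressman, J. Davoudi, W. I. Goldburg, and J. Schumacher, New J. Phys. **6**, 53 (2004).

[5] P. Denissenko, G. Falkovich, and S. Lukaschuk, Phys. Rev. Lett. **97**, 244501 (2006).

[6] A. M. Balk, G. Falkovich, and M. G. Stepanov, Phys. Rev. Lett. **92**, 244504 (2004).

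[7] M. Vucelja, G. Falkovich, and I. Fouxon, *Clustering of matter in waves and currents*, arXiv:nlin/0612001.

[8] M. Vucelja and I. Fouxon, *Weak compressibility of surface wave turbulence*, arXiv:nlin/0703019.

[9] K. V. Koshel, D. V. Stepanov, E. A. Ryzhov, P. Berloff, and V. I. Klyatskin, Phys. Rev. E **100**, 063108 (2019).

[10] A. D. D. Craik and S. Leibovich, J. Fluid Mech. **73**, 401 (1976).

[11] K. Hasselmann, Geophys. Fluid Dyn. **1**, 463 (1970).

[12] K. Herterich and K. Hasselmann, J. Phys. Oceanogr. **12**, 704 (1982).

[13] O. Bühler and M. Holmes-Cerfon, J. Fluid Mech. **638**, 5 (2009).

[14] O. Bühler, N. Grisouard, and M. Holmes-Cerfon, J. Fluid Mech. **719**, R4 (2013).

[15] J. Vanneste and W. R. Young, arXiv:2602.21976.

[16] Y. Onuki and Y. Fujiwara, arXiv:2606.03231.

[17] G. Falkovich and A. Fouxon, New J. Phys. **6**, 50 (2004); arXiv:nlin/0312033.

[18] D. J. Evans, D. J. Searles, and S. R. Williams, J. Chem. Phys. **128**, 014504 (2008).

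[19] J. Pedlosky, *Geophysical Fluid Dynamics* (Springer, New York, 1987).

[20] Y. Le Jan, Z. Wahrsch. Verw. Gebiete **70**, 609 (1985).
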